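\documentclass[reqno,a4paper,11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\X{\mathcal{X}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\Err{\operatorname{Err}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{An energy criterion for recovering a signal from noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite sequence, known to lie in a set $\X$, is observed after
independent standard Gaussian variables have been added to its terms.
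Lev, Peled and Peres asked for a usable necessary and sufficient
condition under which the sequence can be recovered almost surely.

We give a necessary condition, valid for every compact $\X$, which
involves only double integrals of the Gaussian kernel over $\X$. When
the signals come from representations of a compact group, as in the
trigonometric and Walsh spaces with arbitrary amplitudes, the same
condition implies recovery once the noise is halved. The proof places the
Bayes error of every statistic between its fluctuations in a single
ferromagnet, without disorder, at two temperatures. Both temperatures are
optimal. As consequences, Gaussian noise and random erasures are
equivalent up to absolute constants for every bit of every binary linear
code, and the total variation and uniform mixing times of Brownian motion
on a flat torus are comparable, uniformly in the dimension. Whether the
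condition is sufficient for arbitrary $\X$ is left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} A signal $x=\{x_n\}$ is chosen from a known space
$\X\subset\R^\N$. A receiver sees $z=x+\xi$, where the $\xi_n$ are
independent standard Gaussian variables, and wants to find $x$. The
following notion is due to Lev, Peled and Peres \cite{LPP}.

\begin{definition}
The space $\X$ \emph{admits recovery} if some Borel map
$T:\R^\N\to\R^\N$ satisfies $\P(T(x+\xi)=x)=1$ for all $x\in\X$.
\end{definition}

The first open question of \cite{LPP} asks for conditions which are
necessary, sufficient and checkable, both for recovery and for the easier
task of detection (telling $x+\xi$ from $\xi$). For detection there is a
natural candidate, the second moment
\begin{equation}\label{eq:second}
 \iint e^{\ip xy}\,P(dx)\,P(dy)
\end{equation}
of the likelihood ratio of a prior $P$ against pure noise. In recovery
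one mixture of Gaussians has to be told from another, and the
corresponding second moment has no closed form. The general results of
\cite{LPP} leave a wide gap. It is necessary that no two signals differ
by an element of $\ell^2$, and it is sufficient that a maximum likelihood
test succeeds, which is checked by a union bound.

In this paper we find a substitute for \eqref{eq:second} in the recovery
problem. It gives a necessary condition for all compact spaces. For
spaces with a group structure it settles the problem up to a factor of
two in the noise level.

\subsection{} Write $|x|_k^2=\sum_{n\le k}|x_n|^2$. A finite positive
measure $\alpha\ne0$ on $\X$ defines a probability measure on pairs of
signals,
\begin{equation}\label{eq:pi}
 \pi^\alpha_k(dx,dy)=\frac1Z\,e^{-|x-y|_k^2/2}\,\alpha(dx)\,\alpha(dy).
\end{equation}
The normalizing constant $Z$ is the Gaussian energy of $\alpha$. Our
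first result says that if recovery is possible, then almost all of this
energy comes from near the diagonal, whatever $\alpha$ is.

\begin{theorem}\label{thm:necessary}
Suppose that a compact space $\X\subset\R^\N$ admits recovery. Then for
every $i$,
\begin{equation}\label{eq:energy}
 \lim_{k\to\infty}\ \sup_\alpha\int|x_i-y_i|^2\,d\pi^\alpha_k=0.
\end{equation}
\end{theorem}

Taking $\alpha$ with two atoms gives the $\ell^2$ condition, and another
choice of $\alpha$ gives \eqref{eq:second}. The theorem comes from a lower
bound for estimation in Gaussian noise which needs no assumption on the
signals, see Theorem~\ref{thm:lower}.

\subsection{} The main result is a converse for the following spaces.

\begin{definition}
Let $G$ be a compact metrizable group, let $\rho_n$ be continuous
representations of $G$ by real or complex unitary matrices, and let
$\sigma_n\ge0$. Suppose that the signals
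\[
 x_n(g)=\sigma_n\rho_n(g),\qquad g\in G,
\]
are distinct. The set of these signals is called a \emph{group space}.
\end{definition}

The Rademacher, Walsh, lacunary and trigonometric spaces of
\cite[Section 6]{LPP} are group spaces. So are all binary linear codes,
and all problems of synchronizing signs or phases on a weighted graph.

Let $e$ be the identity and $dg$ the Haar probability measure of $G$. For
$\beta>0$ define a probability measure on $G$ by
\[
 \mu_{\beta,k}(dh)=\frac1{Z_{\beta,k}}\,
 e^{-\beta|x(h)-x(e)|_k^2/2}\,dh .
\]
This is the Gibbs measure of a ferromagnet, and no noise appears in it.
We say that $\X$ is \emph{ordered at $\beta$} if $\mu_{\beta,k}$ converges
weakly to the point mass at $e$ as $k\to\infty$. Being ordered at $1$ is
the same as \eqref{eq:energy} for the single choice $\alpha=dg$. Put
\[
 \beta_c=\inf\{\beta:\X\text{ is ordered at }\beta\},\qquad
 \delta_c=\inf\{\delta>0:\delta\X\text{ admits recovery}\}.
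\]

\begin{theorem}\label{thm:main}
Let $\X$ be a group space.
\begin{enumerate}
\item If $\X$ admits recovery, then it is ordered at $\beta=1$.
\item If $\X$ is ordered at $\beta=1/4$, then it admits recovery.
\item We have $\sqrt{\beta_c}\le\delta_c\le2\sqrt{\beta_c}$. Each of these
inequalities is an equality for some group space with $0<\beta_c<\infty$.
\end{enumerate}
\end{theorem}

In particular, recovery is possible at every noise level if and only if
$\beta_c=0$, and at some noise level if and only if $\beta_c<\infty$.

As an example take the trigonometric space, $x_n(t)=\sigma_ne^{2\pi int}$
with $n\in\Z$ and $t\in\T$, where the frequencies with $\sigma_n\ne0$ have
no common divisor. Then $\mu_{\beta,k}$ has density proportional to
\[
 \exp\Big\{\beta\sum_{|n|\le k}\sigma_n^2\cos2\pi nt\Big\}.
\]
The rotation $t$ can be recovered if these densities concentrate at $0$
for $\beta=1/4$, and only if they do so for $\beta=1$. The criterion of
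\cite{LPP} for this space, also with unequal constants on its two sides,
requires monotone amplitudes.

\subsection{} Theorem~\ref{thm:main} rests on an inequality for finitely
many coordinates. For $f\in L^2(G)$, with values in a Euclidean space, let
\[
 D_{\beta,k}(f)=\frac12\iint|f(g)-f(gh)|^2\,\mu_{\beta,k}(dh)\,dg.
\]

\begin{theorem}\label{thm:comparison}
Let $g$ have the Haar distribution, and let $z$ consist of the first $k$
coordinates of $x(g)+\xi$. Then for every $f$,
\[
 D_{1,k}(f)\ \le\ \E\,\big|f(g)-\E[f(g)\mid z]\big|^2\ \le\ D_{1/4,k}(f).
\]
\end{theorem}

For a one-dimensional character $\chi$ of $G$ this reads
\begin{equation}\label{eq:character}
 \int\chi\,d\mu_{1/4,k}\ \le\ \E\,\big|\E[\chi(g)\mid z]\big|^2\ \le\
 \int\chi\,d\mu_{1,k}.
\end{equation}
The law of $g$ given $z$ is a spin glass on the Nishimori line \cite{N81}.
Its couplings are random and frustrated. By \eqref{eq:character}, its
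correlations are bounded on both sides by those of the pure model, with
no assumption on the geometry of the interactions.

\subsection{} For signals made of signs the criterion becomes
combinatorial. Let $G$ be a closed subgroup of $\{-1,1\}^\N$, let
$\sigma_n>0$, and let $x_n(g)=\sigma_ng_n$. We call this a \emph{binary
space}. A set $S\subset\N$ \emph{determines} a function on $G$ if the
function depends only on the $g_n$ with $n\in S$. Let $S_c$ be the random
set which contains each $n$ independently with probability
$1-e^{-c\sigma_n^2}$.

\begin{theorem}\label{thm:erasure}
A binary space admits recovery if $S_{1/4}$ almost surely determines $g$,
and only if $S_2$ almost surely determines $g$. Moreover, if $g$ has the
Haar distribution and $z=x(g)+\xi$, then every character $\chi$ satisfies
\begin{equation}\label{eq:erasure}
 \P(S_{1/4}\text{ determines }\chi)\le\E\big(\E[\chi(g)\mid z]\big)^2
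 \le\P(S_2\text{ determines }\chi).
\end{equation}
\end{theorem}

The right inequality is a form of the known information-percolation bound
\cite{AB,PW}. The left one shows that this bound is tight for every linear
code, up to a constant factor in the noise.

For instance, consider the signals $\sigma_{v-u}\,b_ub_v$, indexed by
integers $u<v$, where $b\in\{-1,1\}^\Z$ and the $n$ with $\sigma_n>0$ have
no common divisor. A set of pairs determines the signal exactly when it
forms a connected graph on $\Z$. By a theorem of Grimmett, Keane and
Marstrand \cite{GKM}, $S_c$ is almost surely connected if and only if
$\sum(1-e^{-c\sigma_n^2})=\infty$. So this space admits recovery if and
only if $\sum\sigma_n^2=\infty$.

\subsection{} The method also applies when the signals form a lattice
$\Lambda\subset\R^d$ of full rank. Estimating $x\in\Lambda$ from $x+\xi$ in
a translation invariant way amounts to estimating $\xi$ from
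$\xi\bmod\Lambda$. Let
\[
 V(\Lambda)=\E\,\Cov(\xi\mid\xi\bmod\Lambda)
\]
be the covariance matrix of the optimal error. Let $C(\Lambda)$ be the
covariance matrix of the distribution on $\Lambda$ with weights
$e^{-|x|^2/2}$. Let $p_t$ be the density of $\sqrt t\,\xi\bmod\Lambda$ with
respect to the uniform probability measure on $\R^d/\Lambda$.

\begin{theorem}\label{thm:lattice}
For every lattice $\Lambda$ and every $t>0$,
\begin{enumerate}
\item $C(\Lambda)\preceq V(\Lambda)\preceq C(\frac12\Lambda)$ as quadratic
forms;
\item $\|p_{4t}-1\|_\infty\le\big(1-\frac12\|p_t-1\|_1\big)^{-2}-1$.
\end{enumerate}
\end{theorem}

By part (ii), the uniform mixing time of Brownian motion on a flat torus
is at most an absolute constant times its total variation mixing time.
For flat tori this answers a question of Saloff-Coste \cite{SC}, in the
form discussed by Dadush and Regev \cite{DR}. The best earlier bound known
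to us comes from the reverse Minkowski theorem \cite{RS2} and loses a
power of $\log d$.

\subsection{} All the proofs use one auxiliary observation. Draw a pair
$(x,y)$ from \eqref{eq:pi} and reveal $x+y+\xi$. The error of estimating
$x$ from this observation can be computed exactly. The observation is
always at least as informative as $x+\xi$. In a group space it is at most
as informative as $2x+\xi$.

Section~\ref{sec:lower} treats arbitrary spaces and
Section~\ref{sec:group} treats group spaces. Section~\ref{sec:binary}
contains the proof of Theorem~\ref{thm:erasure} and the two extremal
examples. Lattices and random sign flips are considered in
Section~\ref{sec:alternative}, and Section~\ref{sec:remarks} describes
what remains open.

\section{Definitions and related works}

\subsection{} A coordinate $x_n$ may be a real or complex matrix. It is
then regarded as a vector in a real Euclidean space, with the
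Hilbert--Schmidt norm, and each real component receives an independent
$N(0,1)$ noise. Spaces of signals carry the product topology. Other
countable index sets are enumerated in a fixed order.

For a square integrable random vector $F$ and an observation $z$ we write
\[
 \Err(F\mid z)=\E\,|F-\E[F\mid z]|^2=\inf_T\E\,|F-T(z)|^2 .
\]
We often use the following fact. If $u$ is a function of $z$ and of
auxiliary randomness which is independent of $(F,z)$, then
\begin{equation}\label{eq:processing}
 \Err(F\mid z)\le\Err(F\mid u).
\end{equation}

\subsection{} The use of \eqref{eq:second} for detection is classical, see
the book \cite{IS}, and \cite{APV} for recent work on the geometry of that
problem. Recovery of group elements from noisy relative measurements on
$\Z^d$ was studied in \cite{AMMSS}.

The computation in Lemma~\ref{lem:two} is the Hubbard--Stratonovich
transformation. It is familiar in physics that two annealed replicas of a
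model on the Nishimori line give a pure ferromagnet, see for example
\cite{FBAV}. Nishimori \cite{N26} recently constructed a spin glass with
correlated disorder whose correlations equal those of the pure Ising
model. That identity is close in spirit to Lemma~\ref{lem:two}. What we
add is a comparison, in both directions, between such a model and the one
with independent noise.

Bounds in the direction ``the noisy model is less ordered than the pure
one'' are known in several cases. For signs they follow from the work of
Abbe and Boix-Adser\`a \cite{AB} and Polyanskiy and Wu \cite{PW}, whose
constant is better than the $2$ in \eqref{eq:erasure}. For the $XY$ model,
Garban and Spencer \cite{GSp} use the inequality of Messager,
Miracle-Sol\'e and Pfister \cite{MMP}. The left inequality in
Theorem~\ref{thm:lattice}(i) follows from an inequality of Regev and
Stephens-Davidowitz \cite{RS1}. Garban and Sep\'ulveda \cite{GSe} linked
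the reconstruction of the planar Gaussian free field modulo a constant to
the integer-valued field.

The general results we know in the opposite direction concern decoding of
the whole signal. Chung, Dadush, Liu and Peikert \cite{CDLP} showed that
the union bound for lattice decoding is tight up to a factor of about two
in the noise. H\k{a}z{\l}a, Samorodnitsky and Sberlo \cite{HSS} showed that
linear codes of sufficient distance which correct random erasures also
correct random errors. Recovery in the sense of \cite{LPP} asks for
something else. One must find $x_i$ from the first $k$ observations even
though the block $(x_1,\dots,x_k)$ may be far from decodable.

\section{Non-recovery via two copies of the signal}\label{sec:lower}

\subsection{} Let $\Omega$ be a compact metric space, $x:\Omega\to\R^d$ a
continuous map, and $\alpha\ne0$ a finite positive measure on $\Omega$.
Let $(\omega,\omega')$ have the law
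\begin{equation}\label{eq:pair}
 \pi(d\omega,d\omega')=\frac1Z\,e^{-|x(\omega)-x(\omega')|^2/2}\,
 \alpha(d\omega)\,\alpha(d\omega'),
\end{equation}
and let $\xi$ be an independent standard Gaussian vector in $\R^d$.

\begin{theorem}\label{thm:lower}
For every $f$ such that $f(\omega)$ is square integrable,
\[
 \Err\big(f(\omega)\mid x(\omega)+\xi\big)\ \ge\
 \frac12\int|f(\omega)-f(\omega')|^2\,d\pi .
\]
\end{theorem}

The prior here is the marginal of $\pi$. When $\Omega$ is finite, every
prior is such a marginal, by Sinkhorn's scaling theorem \cite{Si}.

To see \eqref{eq:second} as a special case, let $P$ be a compactly
supported probability measure on $\R^d\setminus\{0\}$ and let $M$ be the
value of \eqref{eq:second}. Take
$\alpha=\delta_0+M^{-1/2}e^{|x|^2/2}P$, and let $f$ be the indicator of
$\{x\ne0\}$. The theorem then says that every test for the presence of a
signal errs with probability at least $1/(2+2\sqrt M)$ on some input.

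For identification of a whole finite signal, the bound is sharp for
arbitrary spaces. This bears on the question of quantitative recovery in
\cite{LPP}.

\begin{corollary}\label{cor:finite}
Let $\X\subset\R^d$ be finite, and let $\lambda_\beta$ be the largest
eigenvalue of the matrix $(e^{-\beta|x-y|^2/2})_{x,y\in\X}$. Then
\[
 2-\lambda_{1/4}\ \le\ \sup_T\,\min_{x\in\X}\,\P(T(x+\xi)=x)\ \le\
 \lambda_1^{-1/2}.
\]
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:lower}}
Define the auxiliary observation
\[
 u=x(\omega)+x(\omega')+\xi .
\]

\begin{lemma}\label{lem:two}
Given $u$, the points $\omega$ and $\omega'$ are independent and
identically distributed. Consequently,
\begin{equation}\label{eq:exact}
 \Err(f(\omega)\mid u)=\frac12\int|f(\omega)-f(\omega')|^2\,d\pi .
\end{equation}
\end{lemma}

\begin{proof}
Put $a=x(\omega)$ and $b=x(\omega')$. With respect to
$\alpha(d\omega)\,\alpha(d\omega')\,du$, the triple $(\omega,\omega',u)$ has
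density proportional to
\[
 e^{-|a-b|^2/2}\,e^{-|u-a-b|^2/2}
 =e^{-|u|^2/2}\;e^{\ip ua-|a|^2}\;e^{\ip ub-|b|^2}.
\]
For fixed $u$ this is a function of $\omega$ times the same function of
$\omega'$, which proves the first claim. The variance of a random vector
is half the mean square distance between two independent copies of it.
Applying this given $u$ and averaging yields \eqref{eq:exact}.
\end{proof}

By the conditional independence, a receiver who knows $u$ learns nothing
more about $\omega$ on being told $\omega'$. On the other hand, the pair
$(u,\omega')$ determines $u-x(\omega')=x(\omega)+\xi$. Therefore
\[
 \Err(f(\omega)\mid u)=\Err(f(\omega)\mid u,\omega')
 \le\Err\big(f(\omega)\mid x(\omega)+\xi\big),
\]
and the theorem follows from \eqref{eq:exact}. \qed

\subsection{Proof of Theorem~\ref{thm:necessary}}
Fix $i$. For a probability measure $P$ on $\X$, let $x$ have the law $P$,
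let $z=x+\xi$, and put
\[
 r_k(P)=\Err(x_i\mid z_1,\dots,z_k).
\]
This is the infimum, over bounded Borel functions $T$ of the first $k$
coordinates, of $\int\E|T(x+\xi)-x_i|^2\,P(dx)$. The integrand is
continuous in $x$. Hence $r_k$ is upper semicontinuous on the weakly
compact space of probability measures on $\X$. It is non-increasing in
$k$.

Since $\X$ admits recovery, Fubini's theorem shows that under each $P$ the
variable $x_i$ is almost surely a function of $z$. By martingale
convergence, $r_k(P)\to0$. So for every $\varepsilon>0$ the open sets
$\{r_k<\varepsilon\}$ increase to the whole space, and by compactness one of
them is the whole space. Thus $\sup_Pr_k(P)\to0$. Finally,
Theorem~\ref{thm:lower}, applied to the projection of $\X$ on the first
$k$ coordinates, bounds the integral in \eqref{eq:energy} by
$2\sup_Pr_k(P)$. \qed

\subsection{Proof of Corollary~\ref{cor:finite}}
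Let $\alpha$ be the positive eigenvector belonging to $\lambda_1$. Then
$\pi(x=y)=1/\lambda_1$. Apply Theorem~\ref{thm:lower} to the map $f$ which
sends $x$ to the corresponding unit vector of $\R^\X$. It says that the
posterior probabilities given $z=x+\xi$ satisfy
\[
 \E\sum_{y\in\X}\P(x=y\mid z)^2\le1/\lambda_1 .
\]
Under this prior, any rule succeeds with probability at most
$\E\max_y\P(x=y\mid z)$, and this is at most $\lambda_1^{-1/2}$.

The other inequality is a weighted union bound. Let $a$ be the positive
eigenvector belonging to $\lambda_{1/4}$, and let $T(z)$ be the point $y$
which maximizes $a_y\,e^{-|z-y|^2/4}$. By Markov's inequality,
\[
 \P(T(x+\xi)\ne x)\le\sum_{y\ne x}\frac{a_y}{a_x}\,
 \E\,e^{(|\xi|^2-|\xi+x-y|^2)/4}
 =\sum_{y\ne x}\frac{a_y}{a_x}\,e^{-|x-y|^2/8}=\lambda_{1/4}-1 .
\]
This completes the proof. \qed

\section{Recovery in group spaces}\label{sec:group}

\subsection{Proof of Theorem~\ref{thm:comparison}}
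Throughout this proof, $x(g)$ stands for the first $k$ coordinates of the
signal. Since the matrices $\rho_n(g)$ are unitary,
\[
 |x(g)-x(gh)|=|x(e)-x(h)| .
\]
Apply \eqref{eq:pair} with $\Omega=G$, $\alpha=dg$ and the map
$\sqrt\beta\,x$. By the invariance of Haar measure, the resulting pair is
$(g,gh)$, where $g$ has the Haar distribution and $h$ is independent of
$g$ with law $\mu_{\beta,k}$. For $\beta=1$, Theorem~\ref{thm:lower} is
then the left inequality.

For the right inequality take $\beta=1/4$. The auxiliary observation is a
noisy version of the midpoint $\frac12(x(g)+x(gh))$. We show that the
receiver can produce it from $z$ without knowing $g$.

For $h\in G$ let $R_h$ be the real linear map defined by
\[
 (R_hy)_n=y_n\,\frac{I+\rho_n(h)}2,\qquad n\le k .
\]
It is the average of two isometries, so it is a contraction. Moreover,
\[
 R_h\,x(g)=\tfrac12\big(x(g)+x(gh)\big)\qquad\text{for all }g\in G.
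\]
Sample $h$ from $\mu_{1/4,k}$ and a standard Gaussian vector $\xi'$,
independently of each other and of $(g,\xi)$. Put
\[
 u=R_hz+(I-R_hR_h^{\mathsf T})^{1/2}\,\xi' .
\]
Given $(g,h)$, the vector $u-R_hx(g)$ is centered Gaussian with covariance
$R_hR_h^{\mathsf T}+(I-R_hR_h^{\mathsf T})=I$. So $(g,gh,u)$ has the law of
the triple in Lemma~\ref{lem:two} for the map $\frac12x$. By
\eqref{eq:processing} and \eqref{eq:exact},
\[
 \Err(f(g)\mid z)\le\Err(f(g)\mid u)=D_{1/4,k}(f),
\]
as required. \qed

\medskip
To obtain \eqref{eq:character}, note that $|\chi|=1$ and that
$\mu_{\beta,k}$ is invariant under $h\mapsto h^{-1}$. Hence
$D_{\beta,k}(\chi)=1-\int\chi\,d\mu_{\beta,k}$.

\subsection{Proof of Theorem~\ref{thm:main}}
For the $i$-th coordinate of the signal we have
\[
 D_{\beta,k}(x_i)=\frac12\int|x_i(h)-x_i(e)|^2\,\mu_{\beta,k}(dh).
\]
Since $G$ is compact and $g\mapsto x(g)$ is continuous and one-to-one,
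$\X$ is ordered at $\beta$ if and only if $D_{\beta,k}(x_i)\to0$ for every
$i$. Part (i) is therefore Theorem~\ref{thm:necessary} with $\alpha=dg$.

For part (ii) we need an estimator which works for every $g$, not only for
almost every $g$. The norm $|x(g)|_k$ does not depend on $g$, so the
posterior mean of $x_i$ under the Haar prior is
\[
 T_{i,k}(z)=\frac{\int x_i(g)\,e^{\ip z{x(g)}_k}\,dg}
                 {\int e^{\ip z{x(g)}_k}\,dg}.
\]
Let $a\in G$ act on sequences by $(a\cdot z)_n=\rho_n(a)z_n$. This action
preserves the law of $\xi$, and $a\cdot x(g)=x(ag)$. A change of variables
gives $T_{i,k}(a\cdot z)=\rho_i(a)T_{i,k}(z)$. It follows that
$\E|T_{i,k}(x(g)+\xi)-x_i(g)|^2$ is the same for all $g$. By
Theorem~\ref{thm:comparison}, it is at most $D_{1/4,k}(x_i)$.

If $\X$ is ordered at $1/4$, choose $k_j=k_j(i)$ such that
$D_{1/4,k_j}(x_i)\le2^{-j}$. Then for every $g$ we have
$T_{i,k_j}(x(g)+\xi)\to x_i(g)$ almost surely. Define $T(z)_i$ to be
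$\lim_jT_{i,k_j}(z)$ when the limit exists, and $0$ otherwise. This is a
Borel recovery map.

The space $\delta\X$ is ordered at $\beta$ exactly when $\X$ is ordered at
$\delta^2\beta$. So (i) and (ii) give the inequalities in part (iii). The
cases of equality are constructed in Sections~\ref{sec:upper-example}
and~\ref{sec:lower-example}. \qed

\section{Binary spaces}\label{sec:binary}

\subsection{Erasures. Proof of Theorem~\ref{thm:erasure}}
In a binary space, $\mu_{\beta,k}$ has the form
\begin{equation}\label{eq:ising}
 \mu(dh)=\frac1Z\exp\Big\{\sum_{n\le k}J_nh_n\Big\}\,dh
\end{equation}
with $J_n=\beta\sigma_n^2$. For $S\subset\N$ let
$G_S=\{h\in G:h_n=1\text{ for all }n\in S\}$. The next lemma is the
representation of Fortuin and Kasteleyn \cite{FK}, with its standard
comparison to independent percolation.

\begin{lemma}\label{lem:FK}
For any $J_n\ge0$, the measure \eqref{eq:ising} is the average of the Haar
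measure of $G_S$ over a random set $S\subset\{1,\dots,k\}$. The law of $S$
lies stochastically between the product measures with probabilities
$\tanh J_n$ and $1-e^{-2J_n}$.
\end{lemma}

\begin{proof}
Write $e^{J_nh_n}=e^{-J_n}\big(1+(e^{2J_n}-1)\mathbf 1_{\{h_n=1\}}\big)$
and expand the product. This gives the representation, and the probability
of $S$ is proportional to the Haar measure of $G_S$ in $G$ times
$\prod_{n\in S}(e^{2J_n}-1)$. Adding one element to $S$ multiplies the
measure of $G_S$ by $1$ or by $\frac12$. Hence, given the status of all
other indices, $n$ belongs to $S$ with probability either $1-e^{-2J_n}$ or
$\tanh J_n$. Revealing the indices one at a time gives the two monotone
couplings.
\end{proof}

The mean of a character $\chi$ over $G_S$ is $1$ if $S$ determines $\chi$,
and $0$ otherwise. This is an increasing function of $S$. Since
$\tanh J\ge1-e^{-J}$, the lemma gives
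\begin{equation}\label{eq:sandwich}
 \P\big(S_\beta\cap[1,k]\text{ determines }\chi\big)\le
 \int\chi\,d\mu_{\beta,k}\le
 \P\big(S_{2\beta}\cap[1,k]\text{ determines }\chi\big).
\end{equation}
By compactness, $S$ determines $\chi$ if and only if $S\cap[1,k]$ does for
some $k$. Combine \eqref{eq:sandwich} with \eqref{eq:character} and let
$k\to\infty$, using martingale convergence. This proves
\eqref{eq:erasure}.

The space is ordered at $\beta$ if and only if
$\int h_i\,d\mu_{\beta,k}\to1$ for all $i$. By \eqref{eq:sandwich}, this
holds if $S_\beta$ almost surely determines $g$, and only if $S_{2\beta}$
does. The statement on recovery now follows from parts (i) and (ii) of
Theorem~\ref{thm:main}. \qed

\subsection{A space with $\delta_c=2\sqrt{\beta_c}$}
\label{sec:upper-example}
Take the rooted tree in which every vertex of depth $j-1$ has $m_j=2^j$
children. The index set consists of the vertices other than the root,
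listed by increasing depth. Let $G$ be the group of sign sequences $b$ such
that each $b_v$ is the product of the signs of the children of $v$. Put
$\sigma_v^2=\log m_j$ for $v$ of depth $j$. For an infinite ray $\gamma$
from the root, the sequence $b^\gamma$ which equals $-1$ exactly on
$\gamma$ belongs to $G$.

\begin{proposition}
This space has $\beta_c=1/2$ and $\delta_c=\sqrt2$.
\end{proposition}

\begin{proof}
Since $\delta_c\le2\sqrt{\beta_c}$, it is enough to show that
$\beta_c\le1/2$ and $\delta_c\ge\sqrt2$.

Let $\beta>1/2$ and fix $v$ of depth $i$. Suppose that the first $k$
vertices include all those of depth at most $L$, where $L>i$, and none of
depth greater than $L+1$. If $b_v=-1$, then $b=-1$ along some path
descending from $v$ to depth $L+1$. There are $\prod_{j=i+1}^{L+1}m_j$
such paths. Fix one and extend it to a ray $\gamma$. The map
$b\mapsto b\,b^\gamma$ preserves Haar measure. On the event that $b=-1$
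along the path, it multiplies the density of $\mu_{\beta,k}$ by at least
$C^{-1}\prod_{j=i+1}^Lm_j^{2\beta}$, where $C=C(i,\beta)$ accounts for the
ancestors of $v$. Therefore
\[
 \mu_{\beta,k}(b_v=-1)\le C\,m_{L+1}\prod_{j=i+1}^Lm_j^{1-2\beta},
\]
which tends to zero as $L\to\infty$. So the space is ordered at $\beta$.

Now let $\delta<\sqrt2$ and $z_v=\delta\sigma_vb_v+\xi_v$. The absolute
values $|z_v|$ are independent, and their law does not depend on $b$. Call
a vertex $v$ of depth $j$ \emph{faint} if $|z_v|\le j^{-2}$. This has
probability at least $c\,j^{-2}m_j^{-\delta^2/2}$, with $c>0$. A given
vertex of depth $j-1$ thus has no faint child with probability at most
\[
 \exp\big(-c\,j^{-2}\,2^{j(1-\delta^2/2)}\big).
\]
These numbers are less than $1$ and summable. Moving always to the first
faint child, we find with positive probability a ray $\gamma$ of faint
vertices. Along it, $\sum_{v\in\gamma}\sigma_v|z_v|<\infty$.

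Condition on all the absolute values, and suppose that such a ray exists.
The signs of the $z_v$ are then independent, and the odds that the sign of
$z_v$ equals $b_v$ are $e^{2\delta\sigma_v|z_v|}$ to $1$. Hence, for every
$b$, the conditional laws of $z$ under $b$ and under $b\,b^\gamma$ are
mutually absolutely continuous.

Suppose that a recovery map existed. By Fubini's theorem, for almost every
choice of the absolute values it would succeed with conditional
probability one for Haar almost every $b$. Since $b\mapsto b\,b^\gamma$
preserves Haar measure, it would do so for both $b$ and $b\,b^\gamma$ for
some $b$. This contradicts the absolute continuity.
\end{proof}

\subsection{A space with $\delta_c=\sqrt{\beta_c}$}
\label{sec:lower-example}
Let $2=n_1<n_2<\cdots$. To each $b\in\{-1,1\}^\N$ associate the signal
\[
 x_{j,u,v}=\frac{b_ub_v}{\sqrt{n_j}},\qquad j\ge1,\quad1\le u<v\le n_j,
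\]
with coordinates listed by increasing $j$. This is a binary space. Its
Haar measure is obtained by taking the $b_u$ independent and uniform.

We use the following result \cite{BN}. Let $W$ be a symmetric $n\times n$
matrix with independent entries, $N(0,1)$ above the diagonal and $N(0,2)$
on it. Let $a$ be a unit vector and $\delta>1$. Then the top unit
eigenvector $w$ of $\delta\,aa^{\mathsf T}+W/\sqrt n$ satisfies
$\ip wa^2\to1-\delta^{-2}$ in probability as $n\to\infty$.

\begin{proposition}
If the $n_j$ grow fast enough, then $\beta_c=\delta_c=1$.
\end{proposition}

\begin{proof}
Since $\sqrt{\beta_c}\le\delta_c$, it is enough to show that $\delta_c\le1$
and $\beta_c\ge1$.

Let $\delta>1$, fix $b$, and write $n=n_j$. Arrange the $j$-th block of
observations of $\delta x$ in a symmetric matrix, fill the diagonal with
fresh $N(0,2)$ variables, and divide by $\sqrt n$. Up to adding a multiple
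of the identity, this is the matrix above with
$a=(b_1,\dots,b_n)/\sqrt n$. For fixed $u<v\le n$ put $Y_j=n\,w_uw_v$. The
law of $b_ub_vw_uw_v$ does not depend on the pair $u\ne v$. Therefore
\[
 \E[b_ub_vY_j]=\frac{n\,\E\ip wa^2-1}{n-1}\longrightarrow1-\delta^{-2},
 \qquad\E\,Y_j^2\le\frac n{n-1}\le2 .
\]
Averaging $Y_j$ over the fresh diagonal preserves these two properties and
makes it a function of the $j$-th block of observations. The blocks are
independent, so the strong law of large numbers shows that the averages of
the $Y_j$ tend almost surely to $(1-\delta^{-2})b_ub_v$. Thus $\delta\X$
admits recovery.

Next, let $s_j=b_1+\dots+b_{n_j}$. After $m$ complete blocks, the density
of $\mu_{\beta,k}$ is proportional to $\prod_{j\le m}e^{\beta s_j^2/2n_j}$.
If $\zeta$ is a standard Gaussian variable, then
\[
 \E\big[e^{\beta s_j^2/2n_j}\mid s_{j-1}=s\big]
 =\E\Big[e^{s\zeta\sqrt{\beta/n_j}}\,
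 \cosh\big(\zeta\sqrt{\beta/n_j}\big)^{n_j-n_{j-1}}\Big].
\]
Keep $n_{j-1}$ fixed and let $n_j\to\infty$. By dominated convergence and
the bound $\cosh t\le e^{t^2/2}$, the right side tends to
$(1-\beta)^{-1/2}$, uniformly over $|s|\le n_{j-1}$ and
$0\le\beta\le1-1/j$. Choose $n_j$ so large that, for each such $\beta$, its
logarithm varies by at most $2^{-j}$ as $s$ varies.

Fix $\beta<1$ and $i$ with $\beta\le1-1/i$. Integrate out the signs block
by block, from $m$ down to $i+1$. We find that the logarithm of
\[
 \E\Big[\prod_{j=i+1}^me^{\beta s_j^2/2n_j}\Bigm|b_1,\dots,b_{n_i}\Big]
\]
varies by at most $\sum_{j>i}2^{-j}\le1$. Hence
$\mu_{\beta,k}(b_1b_2=-1)$ is bounded below uniformly in $m$, and the space
is not ordered at $\beta$.
\end{proof}

\section{Alternative models}\label{sec:alternative}

\subsection{Lattices. Proof of Theorem~\ref{thm:lattice}}
Let $h$ be a random point of $\Lambda$ with weights $e^{-|h|^2/8}$,
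independent of $\xi$. Then $h/2$ has covariance $C(\frac12\Lambda)$. Put
\[
 w=\xi+h/2,\qquad w'=\xi-h/2 .
\]
These two points have the same class $u$ modulo $\Lambda$. Since
\begin{equation}\label{eq:parallelogram}
 e^{-|\xi|^2/2}\,e^{-|h|^2/8}=e^{-|w|^2/4}\,e^{-|w'|^2/4},
\end{equation}
they are independent and identically distributed given $u$. Let
$\Sigma=\E\,\Cov(w\mid u)$. From $h=w-w'$ we get $\Cov(h)=2\Sigma$. From
$\xi=(w+w')/2$ we get
\[
 \E\,\Cov(\xi\mid u)=\tfrac12\Sigma=\tfrac14\Cov(h)=C(\tfrac12\Lambda).
\]
The class $u$ is a function of $\xi\bmod\Lambda$ and of the independent
point $h$. In turn, $u$ determines $\xi\bmod\frac12\Lambda$. Applying
\eqref{eq:processing} to linear functionals of $\xi$, we obtain
\[
 V(\Lambda)\preceq C(\tfrac12\Lambda)\preceq V(\tfrac12\Lambda).
\]
This holds for every lattice, and part (i) follows.

In part (ii) we may take $t=1$, by rescaling $\Lambda$. Let $q$ be the
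density of $u$ on the torus. Summing \eqref{eq:parallelogram} over $w$ and
$w'$ in a given class shows that $q$ is proportional to $p_2^2$. Since
$\int p_2^2=p_4(0)$, we have $q=p_2^2/p_4(0)$. On the other hand, $u$ is
the class of $\xi+h/2$, so $q$ is an average of translates of $p_1$. By the
concavity of the square root,
\[
 p_4(0)^{-1/2}=\int\sqrt q\ \ge\int\sqrt{p_1}\ \ge\int\min(p_1,1)
 =1-\tfrac12\|p_1-1\|_1 .
\]
The Fourier coefficients of $p_4-1$ are non-negative, so
$\|p_4-1\|_\infty=p_4(0)-1$. This proves part (ii). \qed

\medskip
After a linear change of variables, part (i) applies to any non-degenerate
centered Gaussian vector $\varphi$, such as the Gaussian free field on a
finite graph with a boundary. The error in reconstructing $\varphi$ from
its values modulo $a$ has covariance between those of the $a\Z$-valued
field and the $\frac a2\Z$-valued field. So on every graph, the
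reconstruction threshold of the kind studied in \cite{GSe} is within a
factor of two of the localization threshold of the integer-valued field.

\subsection{Random sign flips}
The right inequality of Theorem~\ref{thm:comparison} has an analogue for
the binary symmetric channel. We state it for decoding up to a subcode,
which is the problem that arises for quantum CSS codes. No assumption on
the minimum distance or on the parity checks is needed.

\begin{proposition}
Let $H\subset G$ be subgroups of $\{-1,1\}^k$, let $0<p\le1/2$, and put
$\lambda=2\sqrt{p(1-p)}$. Suppose that when each coordinate is erased
independently with probability $2\lambda/(1+\lambda)$, the remaining ones
determine the coset $gH$ with probability at least $1-\varepsilon$. If
instead each sign of a uniform $g\in G$ is flipped independently with
probability $p$, then $gH$ can be found with probability at least
$1-\varepsilon$.
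\end{proposition}

\begin{proof}
Put $\psi(1)=\sqrt{1-p}$ and $\psi(-1)=\sqrt p$. Give the triple
$(g,g',u)\in G\times G\times\{-1,1\}^k$ the law proportional to
\[
 \prod_{n\le k}\psi(u_ng_n)\,\psi(u_ng'_n).
\]
Given $u$, the elements $g$ and $g'$ are independent and identically
distributed. Summing over $u_n$ gives $1$ if $g_n=g_n'$ and $\lambda$
otherwise. So $g$ is uniform, and $h=gg'$ is independent of $g$ and has the
law \eqref{eq:ising} with $e^{-2J_n}=\lambda$. Given $(g,h)$, the $u_n$ are
independent. If $h_n=1$ then $u_n$ is $g_n$ flipped with probability $p$,
and if $h_n=-1$ it is a uniform sign.

The receiver can therefore produce $u$ by sampling $h$ and replacing the
received signs by fresh uniform ones wherever $h_n=-1$. Let the receiver
then sample $g''$ from the conditional law of $g$ given $u$, and announce
$g''H$. The pair $(g,g'')$ has the same law as $(g,g')$, so the probability
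of error is $\P(h\notin H)$. By Lemma~\ref{lem:FK}, this is at most the
probability that $G_S\not\subset H$, where $S$ contains each $n$
independently with probability $\tanh J_n=1-2\lambda/(1+\lambda)$. By
assumption, that probability is at most $\varepsilon$.
\end{proof}

\section{Remarks and open questions}\label{sec:remarks}

{\bf Arbitrary spaces.} We have proved that condition \eqref{eq:energy} is
sufficient, after halving the noise, only for group spaces.
Corollary~\ref{cor:finite} is the analogous statement for identifying a
point of an arbitrary finite set. Does \eqref{eq:energy} imply that $2\X$,
or $C\X$ for some absolute constant $C$, admits recovery for every compact
$\X$? The essential use of the group is in producing a noisy version of
$(x+y)/2$ from a noisy version of $x$. We know no replacement for this
step in general.

{\bf The exact threshold.} The examples of Section~\ref{sec:binary} show
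that $\beta_c$ does not determine $\delta_c$. In the first, the threshold
is set by rare large values of the noise. In the second, it is set by many
weak observations. It would be interesting to describe the group spaces for
which $\delta_c=\sqrt{\beta_c}$, since for them the ferromagnet gives the
exact answer.

{\bf Complexity.} The estimator of Section~\ref{sec:group} is an integral
over the whole group. For binary spaces, Theorem~\ref{thm:erasure} locates
the recovery threshold, up to a constant factor, by linear algebra. It does
not provide a fast algorithm for finding the signal.

\end{document}
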